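\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{A Short Proof of Well-posedness for Doubly Reflected BSDEs Driven by $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Song that a BSDE driven by $G$-Brownian motion and reflected at two obstacles has a unique solution satisfying the approximate Skorohod condition. We shift the upper penalty so that the approximating solutions increase and never cross the upper obstacle. The uniform estimates then require neither a Girsanov transformation nor a rate of convergence. The proof works under weaker assumptions than the original one.
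\end{abstract}

\textbf{Key words}: $G$-expectation, reflected backward SDE, approximate Skorohod condition, penalization

\textbf{MSC-classification}: 60H10

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) began with Pardoux and Peng \cite{PP}. Reflection at one obstacle was added by El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{KKPPQ}, and reflection at two obstacles by Cvitani\'c and Karatzas \cite{CK}. In both cases the solution is singled out by the Skorohod condition, which lets a reflecting process act only while the solution touches the corresponding obstacle.

When the noise is Peng's $G$-Brownian motion \cite{P19}, the unreflected equation becomes
\begin{equation}\label{gbsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds+\int_t^T g(s,Y_s,Z_s)d\langle B\rangle_s-\int_t^T Z_sdB_s-(K_T-K_t),
\end{equation}
with a non-increasing $G$-martingale $K$ as a third unknown. It was solved by Hu, Ji, Peng and Song \cite{HJPS1}. A lower obstacle was treated in \cite{LPSH} and an upper obstacle in \cite{LP}. For two obstacles $L\le U$, Li and Song \cite{LS} merged $K$ and the two reflecting processes into one process $A$ and imposed on it an \emph{approximate Skorohod condition}. They proved existence and uniqueness when $U$ is a generalized $G$-It\^o process.

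The difficulty lies in existence. The downward reflection and the term $-K$ act in opposite directions, so a bound on $Y$ does not bound them separately. Li and Song use the penalty $n(L_t-y)^+-n(y-U_t)^+$ and show that the penalized solutions exceed $U$ by $O(1/n)$. To do so they linearize the generator, pass to a family of auxiliary sublinear expectations by the Girsanov transformation of \cite{HJPS2}, and estimate exponentially weighted integrals against the obstacles. Li and Ning \cite{LN} weakened the assumption on $U$, using a two-parameter penalization and the theory for one obstacle. Li, Luo and Zhu \cite{LLZ} treated quadratic generators. Both of these papers again rely on a rate for the excess over $U$.

In this paper we choose the penalty so that there is no excess to estimate. We take
\[
n(L_t-y)^+-\big(h_t-n(U_t-y)\big)^+,
\]
where $h$ dominates the drift of $U$ plus the generator evaluated along $U$. This is the usual penalty for the obstacles $L$ and $U-h/n$. The argument has two stages.

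\textbf{Stage 1.} The penalized solutions satisfy $Y^0\le Y^1\le\cdots\le U$. Hence they are uniformly bounded, and the downward push is at most $h_tdt$. The other uniform bounds follow from the usual energy estimate.

\textbf{Stage 2.} Averaging the equation over a short time interval shows that $(L-Y^n)^+\to0$ uniformly in time. This implies that the approximations converge.

One inequality, Proposition \ref{key}, gives the ordering, the convergence and the uniqueness. Apart from basic stochastic calculus, we use only the solvability of \eqref{gbsde} and Song's maximal inequality \cite{S11}. We use no result on reflected equations, no Girsanov transformation and no comparison theorem.

The shifted penalty is known for variational inequalities, where Ito and Kunisch \cite{IK} use it to produce feasible, monotone approximations. Bounded penalties go back to Lewy and Stampacchia \cite{LSt}. Proposition \ref{key} adapts the classical proof of comparison, as in \cite{KKPPQ}, and the use of the modulus of continuity of $L$ comes from \cite{LPSH}. The uniqueness argument and the final passage to the limit follow \cite{LS}, in a one-sided quadratic form. The main simplification is that Lemmas 4.1--4.5 of \cite{LS} (numbered as in the arXiv version) are replaced by the elementary Lemmas \ref{order} and \ref{lower} below.

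Section 2 collects the tools. Section 3 states the theorem and proves the a priori estimates and uniqueness. Section 4 proves existence.

\section{Preliminaries}

The setting is that of \cite{LS}; see \cite{HJPS1,P19} for background. Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\mathbb{R})$, with natural filtration $(\mathcal F_t)$. Let $\E$ and $\E_t$ be the $G$-expectation and the conditional $G$-expectation for $G(x)=\frac12(\bar\sigma^2x^+-\underline\sigma^2x^-)$, where $0<\underline\sigma\le\bar\sigma$. By \cite{DHP}, we have $\E=\sup_{P\in\mathcal P}E_P$ for a set $\mathcal P$ of probability measures, and this formula extends $\E$ to measurable random variables. Relations between random variables hold quasi-surely, that is, $P$-a.s.\ for every $P\in\mathcal P$.

For a process $X$ on $[0,T]$, let $\Var(X)$ be its total variation, and put
\begin{gather*}
X^*=\sup_t|X_t|,\qquad w_X(\delta)=\sup_{|t-s|\le\delta}|X_t-X_s|,\qquad \|\eta\|_p=\big(\E[|\eta|^p]\big)^{1/p},\\
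\|X\|_{S^p}=\|X^*\|_p,\qquad
\|X\|_{H^p}=\Big\|\Big(\int_0^T|X_t|^2dt\Big)^{1/2}\Big\|_p,\qquad
\|X\|_{M^p}=\Big\|\Big(\int_0^T|X_t|^pdt\Big)^{1/p}\Big\|_p.
\end{gather*}
Let $L_{ip}(\Omega_t)$ consist of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. We use the following completions.
\begin{itemize}
\item $L_G^p$ is the completion of $L_{ip}(\Omega_T)$ under $\|\cdot\|_p$.
\item $M_G^p$ and $H_G^p$ are the completions of the step processes $\sum_j\xi_j\mathbf 1_{[t_j,t_{j+1})}$, $\xi_j\in L_{ip}(\Omega_{t_j})$, under $\|\cdot\|_{M^p}$ and $\|\cdot\|_{H^p}$.
\item $S_G^p$ is the completion of the processes $\varphi(t,B_{t_1\wedge t},\dots,B_{t_k\wedge t})$, with $\varphi$ bounded and Lipschitz, under $\|\cdot\|_{S^p}$.
\end{itemize}

We recall some standard facts. For $p\ge2$ we have $S_G^p\subset M_G^p\subset H_G^p$, and integration against $dt$, $d\langle B\rangle_t$ or $dB_t$ is a bounded linear map from $H_G^p$ to $S_G^p$. If $\varphi(t,\omega,x)$ is uniformly Lipschitz in $x\in\mathbb R^k$ and belongs to $M_G^p$ for each $x$, then substitution into $\varphi$ preserves $M_G^p$ and $H_G^p$. For $\eta\in L_G^1$ and $\zeta\in H_G^1$ we have $\E_t[\eta+\int_t^T\zeta_sdB_s]=\E_t[\eta]$. A process $X\in S_G^p$, $p>1$, has continuous paths, satisfies $X^*\in L_G^p$, and obeys
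\begin{equation}\label{modulus}
\lim_{\delta\to0}\|w_X(\delta)\|_p=0;
\end{equation}
see \cite[Lemma 3.2]{HJPS1}.

Under each $P\in\mathcal P$, the process $B$ is a continuous martingale with $d\langle B\rangle_t=a_tdt$ and $\underline\sigma^2\le a_t\le\bar\sigma^2$, and the $G$-It\^o integral is the usual one. We may therefore use It\^o's formula and the Doob and Burkholder--Davis--Gundy (BDG) inequalities under each $P$, with constants independent of $P$.

We quote two theorems.

\begin{theorem}[\cite{HJPS1}]\label{exist}
Let $\beta>1$ and $\xi\in L_G^\beta$. Let $f,g$ be uniformly Lipschitz in $(y,z)$, with $f(\cdot,y,z),g(\cdot,y,z)\in M_G^\beta$ for all $y,z$. Then \eqref{gbsde} has a unique solution such that, for all $1<p<\beta$, we have $Y\in S_G^p$, $Z\in H_G^p$, and $K$ is a non-increasing $G$-martingale with $K_0=0$ and $K_T\in L_G^p$.
\end{theorem}

\begin{theorem}[\cite{S11}]
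For $1\le q<q'$ there is a constant $C$ such that
$\E[\sup_t\E_t[|\eta|^q]]\le C(\|\eta\|_{q'}^{q}+\|\eta\|_{q'}^{q'})$ for all $\eta\in L_G^{q'}$.
\end{theorem}

Suprema over rational $t$ will be enough for us. By Jensen's inequality and scaling, the last theorem gives
\begin{equation}\label{song}
\big\|\sup_t\E_t[|\eta|]\big\|_q\le C\|\eta\|_{q'}.
\end{equation}

We also need two properties of Stieltjes integrals. They are essentially \cite[Lemma 3.4]{HJPS1} and \cite[Lemma 3.7]{LS}, and we prove them together.

\begin{lemma}\label{riemann}
Let $X\in S_G^2$ and $t\in[0,T]$.
\begin{description}
\item[(a)] If $V_s\in L_G^1$ for all $s$ and $\|\Var(V)\|_2<\infty$, then $\int_t^TX_sdV_s\in L_G^1$. If also $X\ge0$ and $V$ is a $G$-martingale, then $\E_t[\int_t^TX_sdV_s]=0$.
\item[(b)] If $\sup_n\|\Var(V^n)\|_2<\infty$ and $\|V-V^n\|_{S^2}\to0$, then $\|\Var(V)\|_2<\infty$ and $\|\int_t^TX_sd(V-V^n)_s\|_1\to0$.
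\end{description}
\end{lemma}

\begin{proof}
Divide $[t,T]$ into $N$ equal parts by points $t_i$, and let $\Sigma_N=\sum_iX_{t_i}(V_{t_{i+1}}-V_{t_i})$. Pathwise,
\begin{equation}\label{sums}
\Big|\int_t^TX_sdV_s-\Sigma_N\Big|\le w_X(T/N)\Var(V),\qquad |\Sigma_N|\le2NX^*V^*.
\end{equation}

(a) By \eqref{modulus} and \eqref{sums}, the sums $\Sigma_N\in L_G^1$ converge to the integral in $\|\cdot\|_1$. If $X\ge0$ and $V$ is a $G$-martingale, then $\E_{t_i}[X_{t_i}(V_{t_{i+1}}-V_{t_i})]=0$ for each $i$. Successive conditioning gives $\E_t[\Sigma_N]=0$.

(b) Under each $P$, a subsequence of $V^n$ converges uniformly to $V$ almost surely. Lower semicontinuity of the variation and Fatou's lemma give $\|\Var(V)\|_2\le\sup_n\|\Var(V^n)\|_2$. By \eqref{sums} for $V-V^n$, the norm of the integral is at most $C\|w_X(T/N)\|_2+2N\|X\|_{S^2}\|V-V^n\|_{S^2}$. Let $n\to\infty$ and then $N\to\infty$.
\end{proof}

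\section{$G$-BSDE with two obstacles}

\subsection{Formulation and main result}

The data are a terminal value $\xi$, generators $f,g:[0,T]\times\Omega_T\times\mathbb R^2\to\mathbb R$, and obstacles $L,U$. We assume that the following hold for some $\beta>2$ and $\kappa>0$.
\begin{description}
\item[(A1)] $f(\cdot,y,z),\,g(\cdot,y,z)\in M_G^\beta$ for all $y,z$.
\item[(A2)] $|f(t,y,z)-f(t,y',z')|+|g(t,y,z)-g(t,y',z')|\le\kappa(|y-y'|+|z-z'|)$.
\item[(A3)] $L,U\in S_G^\beta$, $L\le U$, and
\[
U_t=U_0+\int_0^tb_sds+\int_0^t\sigma_sdB_s+D_t,
\]
where $b,\sigma\in M_G^\beta$ and $D\in S_G^\beta$ is non-increasing.
\item[(A4)] $\xi\in L_G^\beta$ and $L_T\le\xi\le U_T$.
\end{description}

\begin{remark}
In \cite{LS} it is assumed in addition that $f(\cdot,y,z)$, $g(\cdot,y,z)$, $b$ and $\sigma$ belong to $S_G^\beta$, and that $D$ is a $G$-martingale. The assumptions of \cite{LN} also imply (A1)--(A4), with $D=K^u-A^{I,+}$ in the notation of that paper.
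\end{remark}

The notion of solution is that of \cite{LS}. As usual, the processes $A$, $A^{n,\pm}$ and $K^n$ start from $0$. For $2\le\alpha\le\beta$, a \emph{solution of order $\alpha$} is a triple $(Y,Z,A)\in S_G^\alpha\times H_G^\alpha\times S_G^\alpha$ with the following properties.
\begin{description}
\item[(S1)] $L\le Y\le U$.
\item[(S2)] $Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)d\langle B\rangle_s-\int_t^TZ_sdB_s+A_T-A_t$.
\item[(S3)] (Approximate Skorohod condition.) There are non-decreasing processes $A^{n,+},A^{n,-}$ and non-increasing $G$-martingales $K^n$ such that, with $A^n=A^{n,+}-A^{n,-}-K^n$,
\begin{gather*}
\sup_n\big\|A_T^{n,+}+A_T^{n,-}+|K_T^n|\big\|_\alpha<\infty,\qquad \|A-A^n\|_{S^\alpha}\to0,\\
\Big\|\int_0^T(Y_s-L_s)dA_s^{n,+}\Big\|_{\alpha/2}\to0,\qquad
\Big\|\int_0^T(U_s-Y_s)dA_s^{n,-}\Big\|_{\alpha/2}\to0.
\end{gather*}
\end{description}

\begin{theorem}\label{main}
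Under (A1)--(A4) there is a triple $(Y,Z,A)$ that is a solution of order $\alpha$ for every $2\le\alpha<\beta$. Every solution, of any order, coincides with it.
\end{theorem}

\subsection{A priori estimates and uniqueness}

To treat both generators at once, write $F(t,y,z)=f(t,y,z)+a_tg(t,y,z)$. Then $Fdt=fdt+gd\langle B\rangle_t$, and $F$ is Lipschitz in $(y,z)$ with constant $\lambda=\kappa(1+\bar\sigma^2)$. Put $r=2\lambda+\lambda^2/\underline\sigma^2$. We call $(Y,Z,A)\in S_G^2\times H_G^2\times S_G^2$ an \emph{$F$-triple} if $\|\Var(A)\|_2<\infty$ and
\[
dY_t=-F(t,Y_t,Z_t)dt+Z_tdB_t-dA_t.
\]
Every solution is an $F$-triple, by Lemma \ref{riemann}(b).

\begin{proposition}\label{key}
Let $(Y,Z,A)$ and $(Y',Z',A')$ be $F$-triples with $Y_T\le Y_T'$. For any non-increasing $G$-martingale $K$ with $K_0=0$ and $\|K_T\|_2<\infty$,
\[
|(Y_t-Y_t')^+|^2\le2\,\E_t\Big[\int_t^Te^{rs}(Y_s-Y_s')^+\,d(A-A'+K)_s\Big].
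\]
In particular, if $d(A-A'+K)\le0$ on the set $\{Y>Y'\}$, then $Y\le Y'$.
\end{proposition}

\begin{proof}
Put $y=(Y-Y')^+$, $z=Z-Z'$ and $X_s=e^{rs}y_s$. Then
\begin{equation}\label{lip}
2y_s\big(F(s,Y_s,Z_s)-F(s,Y_s',Z_s')\big)\le2\lambda y_s(y_s+|z_s|)\le ry_s^2+\mathbf 1_{\{y_s>0\}}a_sz_s^2.
\end{equation}
It\^o's formula holds for $x\mapsto(x^+)^2$, with second derivative $2\cdot\mathbf 1_{\{x>0\}}$, by the It\^o--Tanaka and occupation times formulas \cite[Chapter VI]{RY}. Applying it under each $P$ and using \eqref{lip}, we get
\[
d(e^{rs}y_s^2)\ge2X_sz_sdB_s-2X_sd(A-A')_s.
\]
Integrate over $[t,T]$, use $y_T=0$, and add $2\int_t^TX_sdK_s$ to both sides:
\[
e^{rt}y_t^2+2\int_t^TX_sz_sdB_s+2\int_t^TX_sdK_s\le2\int_t^TX_sd(A-A'+K)_s.
\]
Here $0\le X\in S_G^2$ and $Xz\in H_G^1$. By Lemma \ref{riemann}(a), all terms belong to $L_G^1$, and $\E_t$ of the left side equals $e^{rt}y_t^2$, which is at least $y_t^2$.
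\end{proof}

Next is the usual energy estimate; compare \cite[Proposition 3.5]{HJPS1}.

\begin{lemma}\label{energy}
Let $p\ge2$ and $dX_t=\zeta_tdB_t+dV_t$, where $X\in S_G^p$, $\zeta\in H_G^p$ and $\|\Var(V)\|_p<\infty$. Then
\[
\|\zeta\|_{H^p}^2\le C\|X\|_{S^p}\big(\|X\|_{S^p}+\|\Var(V)\|_p\big),
\]
where $C$ depends only on $p$, $\underline\sigma$ and $\bar\sigma$.
\end{lemma}

\begin{proof}
It\^o's formula for $X^2$ gives
\[
\underline\sigma^2\int_0^T\zeta_s^2ds\le(X^*)^2+2X^*\Var(V)+2\Big|\int_0^TX_s\zeta_sdB_s\Big|.
\]
Take the norm $\|\cdot\|_{p/2}$. By the BDG and Cauchy--Schwarz inequalities, the last term contributes at most $C\|X\|_{S^p}\|\zeta\|_{H^p}\le\frac12\underline\sigma^2\|\zeta\|_{H^p}^2+C'\|X\|_{S^p}^2$. Absorb the first summand into the left side.
\end{proof}

\begin{proposition}\label{unique}
Any two solutions $(Y,Z,A)$ and $(\tilde Y,\tilde Z,\tilde A)$ coincide.
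\end{proposition}

\begin{proof}
Both are solutions of order $2$. Take approximating sequences for each as in (S3), and put $X_s=e^{rs}(Y_s-\tilde Y_s)^+$. By the monotonicity of the processes in (S3), and by (S1),
\[
d(A^n-\tilde A^n+K^n)\le dA^{n,+}+d\tilde A^{n,-},\qquad (Y-\tilde Y)^+\le\min\{Y-L,\ U-\tilde Y\}.
\]
Apply Proposition \ref{key} with $K=K^n$ and take $\E$:
\begin{align*}
\tfrac12\E\big[|(Y_t-\tilde Y_t)^+|^2\big]\le{}&\Big\|\int_t^TX_sd(A-A^n)_s\Big\|_1+\Big\|\int_t^TX_sd(\tilde A-\tilde A^n)_s\Big\|_1\\
&+e^{rT}\Big\|\int_0^T(Y_s-L_s)dA_s^{n,+}+\int_0^T(U_s-\tilde Y_s)d\tilde A_s^{n,-}\Big\|_1.
\end{align*}
The right side tends to $0$ by Lemma \ref{riemann}(b) and (S3). Thus $Y\le\tilde Y$, and $Y=\tilde Y$ by symmetry. Lemma \ref{energy} for $Y-\tilde Y=0$ gives $Z=\tilde Z$, and then (S2) gives $A=\tilde A$.
\end{proof}

\section{Proof of the main result}

It remains to construct a solution. For $n=0,1,2,\dots$, define
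\[
h_t=|b_t|+|f(t,U_t,\sigma_t)|+\bar\sigma^2|g(t,U_t,\sigma_t)|,\qquad
\pi_n(t,y)=n(L_t-y)^+-\big(h_t-n(U_t-y)\big)^+.
\]
Then $h$ and $\pi_n(\cdot,y)$ belong to $M_G^\beta$, and $\pi_n$ is Lipschitz in $y$ with constant $2n$. Moreover:
\begin{description}
\item[(P1)] $\pi_n(t,y)$ is non-increasing in $y$, and $\pi_n(t,U_t)=-h_t$;
\item[(P2)] $\pi_n(t,y)$ is non-decreasing in $n$ when $y\le U_t$.
\end{description}
By Theorem \ref{exist}, equation \eqref{gbsde} with data $(\xi,f+\pi_n,g)$ has a solution $(Y^n,Z^n,K^n)$. Set $F_t^n=F(t,Y_t^n,Z_t^n)$ and
\[
A_t^{n,+}=\int_0^tn(L_s-Y_s^n)^+ds,\qquad A_t^{n,-}=\int_0^t\big(h_s-n(U_s-Y_s^n)\big)^+ds,\qquad A^n=A^{n,+}-A^{n,-}-K^n.
\]
Then $(Y^n,Z^n,A^n)$ is an $F$-triple with $Y_T^n=\xi$, and $d(A^n+K^n)_t=\pi_n(t,Y_t^n)dt$. The equation can be written as
\begin{equation}\label{An}
A_t^n=Y_0^n-Y_t^n-\int_0^tF_s^nds+\int_0^tZ_s^ndB_s.
\end{equation}
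Fix $2\le\alpha<p<\beta$, and note that $A^n\in S_G^p$ by \eqref{An}. Constants $C$ below may depend on the data, $\alpha$ and $p$, but not on $n$, $m$ or $\delta$.

\subsection{Monotonicity of $Y^n$ and the upper obstacle}

\begin{lemma}\label{order}
We have $Y^0\le Y^1\le\cdots\le U$. Moreover, for $n\ge1$,
\begin{equation}\label{push}
dA_t^{n,-}\le h_tdt,\qquad \int_0^T(U_s-Y_s^n)dA_s^{n,-}\le\frac1{4n}\int_0^Th_s^2ds.
\end{equation}
\end{lemma}

\begin{proof}
Put $A_t^U=-\int_0^t(F(s,U_s,\sigma_s)+b_s)ds-D_t$. Then $(U,\sigma,A^U)$ is an $F$-triple, and $dA_t^U\ge-h_tdt$. On $\{Y^n>U\}$, property (P1) gives
\[
d(A^n-A^U+K^n)_t\le\big(\pi_n(t,Y_t^n)+h_t\big)dt\le0.
\]
Since $\xi\le U_T$, Proposition \ref{key} yields $Y^n\le U$.

Let $n\le m$. On $\{Y^n>Y^m\}$ we have $\pi_n(t,Y_t^n)\le\pi_n(t,Y_t^m)\le\pi_m(t,Y_t^m)$, by (P1), (P2) and $Y^m\le U$. On this set, therefore,
\[
d(A^n-A^m+K^n)_t=\big(\pi_n(t,Y_t^n)-\pi_m(t,Y_t^m)\big)dt+dK_t^m\le0,
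\]
and Proposition \ref{key} yields $Y^n\le Y^m$. Finally, \eqref{push} holds because $(h-nx)^+\le h$ and $x(h-nx)^+\le h^2/(4n)$ for $x,h\ge0$.
\end{proof}

\subsection{Uniform estimates of $Z^n$, $K^n$ and $A^{n,\pm}$}

\begin{lemma}\label{bounds}
For all $n\ge1$,
\[
\|Z^n\|_{H^p}+\|F^n\|_{H^p}+\big\|A_T^{n,+}+A_T^{n,-}+|K_T^n|\big\|_p\le C.
\]
In particular, $\|\Var(A^n)\|_p\le C$.
\end{lemma}

\begin{proof}
Lemma \ref{order} gives $|Y^n|\le|Y^0|+|U|$ and $A_T^{n,-}\le\int_0^Th_sds$, so $\|Y^n\|_{S^p}+\|A_T^{n,-}\|_p\le C$. Let $z_n=\|Z^n\|_{H^p}$, which is finite. By (A1) and (A2), $\|F^n\|_{H^p}\le C(1+z_n)$. Since $K_T^n\le0$,
\[
\Var(A^n)\le A_T^{n,+}+A_T^{n,-}+|K_T^n|=A_T^n+2A_T^{n,-}.
\]
By \eqref{An} and the BDG inequality, $\|A_T^n+2A_T^{n,-}\|_p\le C(1+z_n)$. Lemma \ref{energy}, with $X=Y^n$ and $dV=-F^ndt-dA^n$, now gives $z_n^2\le C(1+z_n)$. Hence $z_n\le C$, and the other bounds follow.
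\end{proof}

\subsection{Convergence of $(L-Y^n)^+$}

Lemma \ref{bounds} shows that the time integral of $(L-Y^n)^+$ is of order $1/n$. Because the upward drift of $Y^n$ is controlled, this can be turned into a bound on the supremum.

\begin{lemma}\label{lower}
Let $\ell_n=\sup_t(L_t-Y_t^n)^+$. Then $\|\ell_n\|_p\to0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $t\in[0,T]$. By \eqref{push} we have $dA_s^n\ge-h_sds$, so $dY_s^n\le(|F_s^n|+h_s)ds+Z_s^ndB_s$. Put $\Gamma_n=(\int_0^T(|F_s^n|+h_s)^2ds)^{1/2}$. For $s\in[t,t+\delta]$ it follows that
\[
L_t-Y_t^n\le w_L(\delta)+(L_{s\wedge T}-Y_{s\wedge T}^n)^++\sqrt\delta\,\Gamma_n+\int_t^{s\wedge T}Z_u^ndB_u.
\]
Average over $s\in[t,t+\delta]$. The second term on the right vanishes for $s\ge T$, since $L_T\le\xi$, so its average is at most $A_T^{n,+}/(n\delta)$. Conditioning on $\mathcal F_t$ under any $P\in\mathcal P$ removes the stochastic integral and leaves
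\[
(L_t-Y_t^n)^+\le E_P\Big[w_L(\delta)+\frac{A_T^{n,+}}{n\delta}+\sqrt\delta\,\Gamma_n\,\Big|\,\mathcal F_t\Big].
\]
Apply the classical Doob inequality under $P$, take the supremum over $P$, and use Lemma \ref{bounds}:
\[
\|\ell_n\|_p\le C\Big(\|w_L(\delta)\|_p+\frac1{n\delta}+\sqrt\delta\Big).
\]
With $\delta=n^{-1/2}$, the right side tends to $0$ by \eqref{modulus}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Uniqueness is Proposition \ref{unique}. For existence, we first show that the approximations converge. Let $m\ge n\ge1$. Then
\[
d(A^m-A^n+K^m)\le dA^{m,+}+dA^{n,-},\qquad 0\le Y^m-Y^n\le U-Y^n.
\]
The measure $dA^{m,+}$ is carried by $\{Y^m<L\}$, and on that set $Y^m-Y^n\le\ell_n$. Proposition \ref{key} and \eqref{push} therefore give
\[
|Y_t^m-Y_t^n|^2\le2e^{rT}\,\E_t\Big[\ell_nA_T^{m,+}+\frac1{4n}\int_0^Th_s^2ds\Big].
\]
The random variable in brackets belongs to $L_G^{p/2}$. By \eqref{song} with $q=\alpha/2$ and $q'=p/2$, and by Lemma \ref{bounds},
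\[
\|Y^m-Y^n\|_{S^\alpha}^2\le C\big(\|\ell_n\|_p+1/n\big).
\]
So $(Y^n)$ is Cauchy in $S_G^\alpha$, by Lemma \ref{lower}. Lemmas \ref{energy} and \ref{bounds} give $\|Z^m-Z^n\|_{H^\alpha}^2\le C\|Y^m-Y^n\|_{S^\alpha}$, so $(Z^n)$ is Cauchy in $H_G^\alpha$. By \eqref{An} and (A2), $(A^n)$ is Cauchy in $S_G^\alpha$. Let $(Y,Z,A)$ be the limit. It does not depend on $\alpha$, because the approximations do not.

Passing to the limit in \eqref{An} gives (S2). Lemma \ref{order} gives $Y^n\le Y\le U$, and Lemma \ref{lower} gives $Y\ge L$, so (S1) holds. We check (S3) with the processes $A^{n,\pm}$ and $K^n$ constructed above. The uniform bound is Lemma \ref{bounds}, and we have just shown that $A^n\to A$. Since $dA^{n,+}$ is carried by $\{Y^n<L\}$,
\[
0\le\int_0^T(Y_s-L_s)dA_s^{n,+}\le(Y-Y^n)^*A_T^{n,+}.
\]
Since $Y^n\le Y\le U$, \eqref{push} gives
\[
0\le\int_0^T(U_s-Y_s)dA_s^{n,-}\le\frac1{4n}\int_0^Th_s^2ds.
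\]
In the norm $\|\cdot\|_{\alpha/2}$, the right sides are at most $C\|Y-Y^n\|_{S^\alpha}$ and $C/n$. Both tend to $0$, which proves (S3).
\end{proof}

\begin{remark}
The comparison theorem of \cite{LS} follows from the same estimates. Consider two sets of data satisfying (A1)--(A4), with $\xi\le\tilde\xi$, $f\le\tilde f$, $g\le\tilde g$, $L\le\tilde L$ and $U\le\tilde U$. Inequality \eqref{lip}, and hence Proposition \ref{key}, still holds when the second triple has the generator $\tilde F\ge F$. Also $(Y-\tilde Y)^+\le\min\{Y-L,\ \tilde U-\tilde Y\}$. The proof of Proposition \ref{unique} then gives $Y\le\tilde Y$.
\end{remark}

\end{document}
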